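\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[authoryear,round]{natbib}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Pn}{\mathbb{P}_n}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\conv}{\mathrm{conv}}

\title{A short proof of convergence for the penalized EM algorithm in high-dimensional mixture linear regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wang, Zhang and Mai showed that a group lasso penalized EM algorithm, run on the same data at every iteration, estimates a sparse mixture of two linear regressions at the rate $\log(n)\sqrt{s\log(p)/n}$. Their argument combines contraction of the population updates with uniform concentration of the sample updates. We give a short proof that uses neither. The posterior weights at the current iterate are compared with those at the true parameter, one observation at a time. The only probabilistic tools then needed are Bernstein's inequality, Markov's inequality and a union bound. The proof also shows that the factor $\log(n)$ can be removed from both the penalty and the rate, and that the norms of the regression coefficients need not be bounded.
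\end{abstract}

\section{Introduction}

Let $Y\in\R$ be a response, $X\in\R^p$ a predictor and $W\in\{1,2\}$ an unobserved label. We study the mixture linear regression model
\begin{equation}\label{model}
Y=X^T\beta_W^*+\epsilon,\qquad \mathbb{P}(W=k)=\omega_k^*,\qquad X\sim N(0,\Sigma),\qquad \epsilon\sim N(0,1),
\end{equation}
where $W$, $X$ and $\epsilon$ are independent. The proportions $\omega_k^*$, the covariance $\Sigma$ and the $s$-sparse vectors $\beta_1^*,\beta_2^*$ are unknown. We observe $n$ independent copies of $(X,Y)$, and $p$ may far exceed $n$.

Such models are usually fitted by the EM algorithm \citep{dlr}. \citet{bwy} developed the standard way to analyze its iterates: first show that the population update contracts, and then show that the sample update is close to it. The second step is easiest if every iteration receives a fresh batch of data. This sample splitting is used in high dimensions by \citet{yc} for the symmetric model and by \citet{zmcl} for model \eqref{model}, and in low dimensions by \citet{kc} for many components. \citet{khc} avoid it in the low-dimensional symmetric model, with logarithmic factors in the rate.

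The closest work is \citet{wzm}, whose main theorem we reprove. Following a strategy related to that of \citet{cmz} for Gaussian mixtures, they obtain the rate $\log(n)\sqrt{s\log(p)/n}$ in model \eqref{model} without sample splitting. They need a population contraction lemma, and tail bounds for suprema of unbounded empirical processes indexed by a whole neighborhood of the truth. We know of no other proof of their theorem.

The first contribution of this article is a short and self-contained proof. Apart from simple dominating functions, we take expectations only at the true parameter. There the weights are the actual posterior probabilities, so the expectations require no calculation. The effect of using any other parameter is bounded by a deterministic inequality for a single observation. This bound is controlled by convex functions of the parameter error, so it suffices to check their sample means at the vertices of a polytope. The resulting estimate of the M-step loss replaces population contraction, uniform concentration and the restricted eigenvalue condition together.

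The second contribution is a sharper conclusion from the same proof. With a smaller penalty, the algorithm attains $\sqrt{s\log(p)/n}$, the rate of the lasso with known labels, once $n$ exceeds a constant multiple of $s\log(p)$. No constant depends on $\|\beta_k^*\|_2$.

Several ingredients are borrowed. The decreasing sequence of penalties goes back to \citet{yc}. Distinguishing observations by whether the gap between the two regression functions dominates the noise and the current error is an idea from the population analyses of \citet{bwy} and \citet{kc}. The latter also center the residuals at the truth and treat small and large errors differently; Lemma~\ref{lem:point} is a pointwise form of their case analysis. \citet{ss} argue directly on the sample for a trimming algorithm in the noiseless model. Our function $\psi$ below encodes the familiar splitting of a sample into a few large values and a regular remainder \citep[e.g.,][]{men}. The passage from approximately sparse vectors to a convex hull of sparse ones is as in \citet{pv}, and the convexity argument for the M-step is standard \citep{vdg,nrwy}.

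Section~\ref{sec:est} recalls the algorithm, Section~\ref{sec:the} states the results, and Section~\ref{sec:dis} is a brief discussion. Complete proofs are in the supplementary material at the end. References to statements of \citet{wzm} follow the arXiv version of July 2023.

\section{Estimation}\label{sec:est}

Write $\theta=(\omega_1,\beta_1,\beta_2)$ and $\omega_2=1-\omega_1$, and let $\Pn$ denote the average over the $n$ observations. The weight that $\theta$ assigns to label $k$ at an observation $(X,Y)$ is
\[
\eta_k(\theta)=\frac{\omega_k\exp\{-(Y-X^T\beta_k)^2/2\}}{\sum_{l=1}^2\omega_l\exp\{-(Y-X^T\beta_l)^2/2\}}.
\]
For a pair $\beta=(\beta_1,\beta_2)$, let $\|\beta\|_{2,1}=\sum_{j=1}^p(\beta_{1j}^2+\beta_{2j}^2)^{1/2}$ be the group lasso norm. Starting from $\widehat\theta^{(0)}$, Algorithm~1 of \citet{wzm} repeats the updates
\begin{align}
\widehat\omega_k^{(t+1)}&=\Pn\,\eta_k(\widehat\theta^{(t)}),\notag\\
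\widehat\beta^{(t+1)}&\in\mathop{\mathrm{argmin}}_{\beta}\Big\{\sum_{k=1}^2\Pn\,\eta_k(\widehat\theta^{(t)})(Y-X^T\beta_k)^2+\lambda^{(t+1)}\|\beta\|_{2,1}\Big\}.\label{mstep}
\end{align}
Any minimizer may be chosen. The penalties are
\begin{equation}\label{tuning}
\lambda^{(0)}=C_1d_0/\sqrt s+\mu,\qquad \lambda^{(t+1)}=\kappa\lambda^{(t)}+\mu,
\end{equation}
where, with $a\vee b$ and $a\wedge b$ denoting maximum and minimum, the initial error is
\[
d_0=|\widehat\omega_1^{(0)}-\omega_1^*|\vee\|u_1\|_2\vee\|u_2\|_2,\qquad u_k=\widehat\beta_k^{(0)}-\beta_k^*.
\]
\citet{wzm} take $\mu=C_\lambda\log(n)\sqrt{\log(p)/n}$, for suitable constants $C_1$, $C_\lambda$ and $\kappa$. We keep $\mu$ general.

\section{Theory}\label{sec:the}

\subsection{Preliminary}

We assume $\|\beta_k^*\|_0\le s$ and $\omega_1^*\in(c_0,1-c_0)$ for a constant $c_0\in(0,1/2)$. We also assume $p\ge5$, since a claim with probability $1-4p^{-1}$ is otherwise empty. Let $M_1>0$ and $M_2$ be lower and upper bounds on the eigenvalues of $\Sigma$. Put $\|v\|_\Sigma=(v^T\Sigma v)^{1/2}$, and let $\Delta=\|\beta_1^*-\beta_2^*\|_\Sigma$ be the signal-to-noise ratio. For a generic observation, write
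\[
\eta_k^*=\eta_k(\theta^*),\qquad R_k=Y-X^T\beta_k^*,\qquad A=|X^T(\beta_1^*-\beta_2^*)|.
\]
The letter $C$ denotes a constant that depends at most on $c_0$ and may change between occurrences.

Fix any $\kappa\in(0,1/2)$ and any $0<C_1\le c_0\sqrt{M_1}/16$. Define
\[
L=\frac{2+\sqrt{M_2}}{C_1},\qquad m=\lceil L^2M_2s\rceil,\qquad \delta=\sqrt{\frac{m\log(p)}{n}},\qquad \|v\|=\|v\|_\Sigma\vee\frac{\|v\|_1}{L\sqrt s}.
\]
Then $L\ge32$, and $\delta$ is of order $\sqrt{s\log(p)/n}$.

We enclose the unit ball of $\|\cdot\|$ in a polytope. For each set $J$ of $m\wedge p$ coordinates, let $B_J$ be the set of vectors supported on $J$ with $\|v\|_\Sigma\le1$. By the usual volume bound, $B_J$ contains a $1/2$-net of itself, in the norm $\|\cdot\|_\Sigma$, with at most $5^m$ points. Let $V$ be the union of these nets. If $\widehat\theta^{(0)}$ is independent of the sample, we condition on it and add $u_k/\|u_k\|_\Sigma$ to $V$ for each nonzero $u_k$. Thus $V$ is nonrandom and $|V|\le(5p)^m+2\le p^{3m}$. Set $\calK=6\,\conv(V)$. Section~\ref{s:one} verifies that
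\begin{equation}\label{hull}
\{v:\|v\|\le1\}\subseteq\calK\subseteq\{v:\|v\|_\Sigma\le6\}.
\end{equation}
We track the iterates through the following sets, which increase with $r>0$:
\[
\calB(r)=\big\{\theta:\ \omega_1\in[c_0/2,1-c_0/2],\ |\omega_1-\omega_1^*|\le r,\ \beta_k-\beta_k^*\in r\calK\text{ for }k=1,2\big\}.
\]

\subsection{Main results}

The conditions involve a small constant $\tau$ and a large constant $D$, both supplied by Theorem~\ref{thm}.
\begin{enumerate}
\item[(C1)] All eigenvalues of $\Sigma$ lie in $[M_1,M_2]$.
\item[(C2)] $n\ge D^4s\log(p)$.
\item[(C3)] $\Delta\ge6/\tau$ and $C_b\le\tau/(3+3\sqrt{M_2})$.
\item[(C4)] $\widehat\omega_1^{(0)}\in(c_0,1-c_0)$ and $\|u_k\|_2\le C_b\Delta$ for $k=1,2$. Moreover, either (a) $\|u_k\|_1\le17\sqrt s\,d_0$ for $k=1,2$, or (b) $\widehat\theta^{(0)}$ is independent of the sample.
\end{enumerate}
These are explicit forms of the four conditions of \citet{wzm}. For $\kappa=1/4$, say, the two thresholds in (C3) depend only on $c_0$ and on $(c_0,M_2)$ respectively, as theirs do. Alternative (a) is their cone condition in a weaker form: every $u$ in their cone $\Gamma_{2p}(2s)$ has $\|u\|_1\le(2+7\sqrt2)\sqrt s\|u\|_2$, which gives (a) for $u=(u_1,u_2)$. Under (a) the initial value may depend on the data in any way. Under (b) no cone condition is needed.

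The first lemma contains all the probability in the proof. It involves the weights only at $\theta^*$. Define
\[
\psi(x)=x^{16}\wedge(x^2/\delta^2),\qquad w=1\wedge(\tau\Delta/A).
\]

\begin{lemma}\label{lem:event}
Let $\delta\le\tau\le1$. With probability at least $1-p^{-1}$, for all $v\in\calK$ and $k=1,2$,
\begin{gather}
|\Pn\eta_k^*-\omega_k^*|+|\Pn\eta_k^*R_kX^Tv|+\big|\Pn\eta_k^*(X^Tv)^2-\omega_k^*\|v\|_\Sigma^2\big|\le C\delta,\label{e1}\\
\Pn w^4\le C\tau,\qquad \Pn\psi(\epsilon)\le C,\qquad \Pn\psi(X^Tv)\le C.\label{e2}
\end{gather}
\end{lemma}

The second lemma is a deterministic statement about one observation.

\begin{lemma}\label{lem:point}
Let $r>0$ and $\theta\in\calB(r)$. Suppose that $\xi\ge1\vee|\epsilon|$ and $|X^T(\beta_k-\beta_k^*)|\le r\xi$ for $k=1,2$. Put $b=(1+r)\xi$. Then
\[
F:=|\eta_1(\theta)-\eta_1^*|\,(A+b)\le C\min\Big\{b,\ r\xi^4\Big(1\wedge\frac{1+r}{A}\Big)\Big\}.
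\]
\end{lemma}

The second term in the minimum gives contraction, because $A$ is typically of order $\Delta$, which will be much larger than $1+r$. The first term handles the few observations with large $\xi$. The two branches of $\psi$ correspond to these two terms. Averaging over the sample shows that the M-step loss is close to a fixed quadratic function.

\begin{lemma}\label{lem:quad}
There is a constant $C_0\ge1$, depending only on $c_0$, for which the following holds on the event of Lemma~\ref{lem:event}. If $\delta/\tau\le r\le\tau\Delta-1$, $\theta\in\calB(r)$ and $v\in r\calK$, then for $k=1,2$,
\begin{gather}
|\Pn\eta_k(\theta)-\omega_k^*|\le C_0\tau^{1/4}(1\wedge r),\label{q1}\\
\Big|\Pn\eta_k(\theta)\big\{(R_k-X^Tv)^2-R_k^2\big\}-\omega_k^*\|v\|_\Sigma^2\Big|\le C_0\tau^{1/4}r^2.\label{q2}
\end{gather}
\end{lemma}

Convexity of \eqref{mstep} turns Lemma~\ref{lem:quad} into the main result.

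\begin{theorem}\label{thm}
There are constants $\tau=\tau(c_0,\kappa)\in(0,1)$ and $D=D(c_0,\kappa,C_1,M_1,M_2)$ with the following property. Suppose that (C1)--(C4) hold and
\begin{equation}\label{range}
D\sqrt{\log(p)/n}\le\mu\le\Delta/(D\sqrt s).
\end{equation}
Then, with probability at least $1-p^{-1}$, simultaneously for all $t\ge0$ and $k=1,2$,
\[
|\widehat\omega_k^{(t)}-\omega_k^*|\vee\|\widehat\beta_k^{(t)}-\beta_k^*\|_2\le D(\kappa^td_0+\sqrt s\,\mu).
\]
In particular, $\mu=D\sqrt{\log(p)/n}$ always satisfies \eqref{range}, and gives the bound $D\kappa^td_0+D^2\sqrt{s\log(p)/n}$.
\end{theorem}

\begin{corollary}[Theorem 1 of \citealp{wzm}]\label{cor}
Assume (C1)--(C4), let $\mu=C_\lambda\log(n)\sqrt{\log(p)/n}$, and suppose that the rate $\varepsilon_n=\sqrt{s\log(n)^2\log(p)/n}$ is bounded. For a suitable constant $C_\lambda>0$ and all large $n$, with probability at least $1-p^{-1}$,
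\[
\|\widehat\beta_k^{(t+1)}-\beta_k^*\|_2=O(\kappa^td_0+\varepsilon_n)\qquad\text{for all }t\ge0\text{ and }k=1,2.
\]
The right side is $O(\varepsilon_n)$ once $t\ge\log(nd_0)/\log(1/\kappa)$. If $\varepsilon_n\to0$, then every $C_\lambda>0$ is suitable.
\end{corollary}

Two remarks explain how we read the original statement. Neither is used in the proofs.

First, the original statement does not say explicitly that $\varepsilon_n$ is bounded. It does assume that $\|\beta_k^*\|_2$ is bounded, so a diverging $\varepsilon_n$ is worse than the error of the zero estimator. Its argument keeps the iterates within $C_b\Delta$ of the truth, and this also requires an upper bound on the penalty. Indeed, take $\Sigma=I_p$ and $\Delta$ fixed, let $\beta_1^*=-\beta_2^*$ have $s$ equal nonzero entries, and start at $\theta^*$. By Bernstein's inequality, $\|\Pn\eta_k^*XY\|_\infty=O(s^{-1/2})$ with high probability. So if $\sqrt s\lambda^{(1)}\to\infty$, the first M-step returns zero, at distance $\Delta/2$ from the truth. We make no claim for such penalties. When $\varepsilon_n$ diverges, Theorem~\ref{thm} still gives the original bound under (C2) alone, provided $\mu$ is capped at the upper limit in \eqref{range}. The same example shows that the denominator $s$ in the second term of the printed $\lambda^{(0)}$ is a misprint for $n$, which we have corrected in \eqref{tuning}.

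Second, the printed cone condition uses the projection of $\Gamma_{2p}(2s)$ onto its first $p$ coordinates. Taken literally, this projection is all of $\R^p$, since the second block may contain one very large entry. Alternative (b) covers the literal reading for every nonrandom initial value. For data-dependent initial values, some restriction such as (a) is necessary. To see this, let $\Sigma=I_p$, $\omega_1^*=1/2$ and $p\gg n$, and let $u$ be the projection of $\beta_2^*-\beta_1^*$ onto the span of the observed predictors. Then $\E\|u\|_2^2=\Delta^2n/p$ is small, yet the start $(1/2,\beta_1^*+u,\beta_2^*-u)$ gives exactly the weights of the truth with its labels exchanged.

\section{Discussion}\label{sec:dis}

Reusing the sample is harmless because Lemma~\ref{lem:quad} holds on a single event for all $\theta$ and $r$. The lemma has a short proof because it asks only for an error that is a small multiple of $r^2$, and this does not require the sample update to concentrate around its mean at any $\theta\ne\theta^*$. We have not tried to optimize the constants. The further theorems of \citet{wzm}, on a misspecified variance and on multivariate responses, are not treated here.

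\section*{Supplementary material}
\setcounter{section}{0}
\renewcommand{\thesection}{S.\arabic{section}}

\section{Proofs of \eqref{hull} and Lemma~\ref{lem:event}}\label{s:one}

\begin{proof}[Proof of \eqref{hull}]
The second inclusion is clear. Iterating the net property gives $B_J\subseteq2\,\conv(V)$, so in particular $0\in\conv(V)$. Let $\|v\|\le1$. Order its coordinates by decreasing magnitude, and split $v$ into consecutive blocks $v^{(0)},v^{(1)},\ldots$ of $m$ coordinates, the last possibly shorter. For $j\ge1$ we have $\|v^{(j)}\|_2\le\|v^{(j-1)}\|_1/\sqrt m$. Hence
\[
\sum_{j\ge1}\|v^{(j)}\|_\Sigma\le\sqrt{M_2/m}\,\|v\|_1\le1,\qquad \|v^{(0)}\|_\Sigma\le\|v\|_\Sigma+1\le2.
\]
Since $v^{(j)}\in2\|v^{(j)}\|_\Sigma\,\conv(V)$ for each $j$, their sum lies in $6\,\conv(V)$.
\end{proof}

We use Bernstein's inequality in the following form \citep[Section~2.8]{ver}. If $\E e^{|f|/4}\le2$, then for every $x>0$ we have $|\Pn f-\E f|\le C(\sqrt{x/n}+x/n)$ with probability at least $1-2e^{-x}$, where $C$ is an absolute constant.

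\begin{proof}[Proof of Lemma~\ref{lem:event}]
Let $v,v'\in V$. Since $\eta_k^*=\mathbb{P}(W=k\mid X,Y)$, and $R_k=\epsilon$ when $W=k$, the variables
\[
\eta_k^*,\qquad \eta_k^*R_kX^Tv,\qquad \eta_k^*(X^Tv)(X^Tv')
\]
are the conditional expectations given $(X,Y)$ of
\[
1_{\{W=k\}},\qquad 1_{\{W=k\}}\,\epsilon\, X^Tv,\qquad 1_{\{W=k\}}(X^Tv)(X^Tv').
\]
Their means are therefore $\omega_k^*$, $0$ and $\omega_k^*v^T\Sigma v'$. Each satisfies $\E e^{|f|/4}\le2$ by Jensen's inequality, because $\E e^{|gg'|/4}\le\E e^{(g^2+g'^2)/8}\le\sqrt2$ for centered normal $g,g'$ of variance at most one. Also $0\le w\le1$, and $A/\Delta$ is the absolute value of a standard normal variable, so $\E w^4\le\int_\R(1\wedge\tau/|z|)^4dz\le3\tau$. Apply Bernstein's inequality with $x=9m\log(p)=9n\delta^2$ to these three variables and to $w^4$. Each sample mean is within $C\delta$ of its expectation, except with probability at most $2p^{-9m}$.

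Next let $g$ be $\epsilon$ or $X^Tv$, and put $f=\delta^2\psi(g)/4$. Then $0\le f\le g^2/4$ and $f\le\delta^2g^{16}$, so
\[
\E e^f\le1+\E(fe^f)\le1+\delta^2\,\E(g^{16}e^{g^2/4})\le e^{C\delta^2}.
\]
Markov's inequality for $\exp(n\Pn f)$ gives $\Pn\psi(g)\le4(C+9)$, except with probability at most $e^{-9n\delta^2}=p^{-9m}$.

There are at most $9|V|^2$ exceptional events in all, with total probability at most $18p^{-3m}\le p^{-1}$. Outside them, \eqref{e1} extends from $V$ to $\calK$ by linearity and bilinearity, and the first two bounds in \eqref{e2} hold.

For the last bound, note that $\psi(y)/y$ increases and $\psi(y)/y^{16}$ is nonincreasing for $y>0$. Hence $\Psi(x)=\int_0^{|x|}\psi(y)y^{-1}dy$ is convex, $\psi/16\le\Psi\le\psi$, and $\psi(6x)\le6^{16}\psi(x)$. For $v\in\calK$ it follows that
\[
\Pn\psi(X^Tv)\le C\,\Pn\Psi(X^Tv/6)\le C\max_{v'\in V}\Pn\Psi(X^Tv')\le C.\qedhere
\]
\end{proof}

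\section{Proof of Lemma~\ref{lem:point}}

Since $\eta_1+\eta_2=1$, the quantity $F$ is unchanged when the labels are exchanged. We may therefore assume $W=1$. Move the parameter linearly from $\theta^*$ to $\theta$ in unit time. Along this segment the proportions stay in $[c_0/2,1-c_0/2]$, and the residuals $z_k=Y-X^T\beta_k$ satisfy
\[
|z_1|\le b,\qquad \big||z_2|-A\big|\le b,\qquad |z_k'|\le r\xi.
\]
The log odds $h=\log(\eta_2/\eta_1)=\log(\omega_2/\omega_1)+(z_1^2-z_2^2)/2$ thus have derivative
\[
|h'|\le4r/c_0+r\xi(A+2b)\le Cr\xi(A+b).
\]
Let $H$ be the maximum of $\eta_2$ on the segment. As $\eta_2'=\eta_1\eta_2h'$, the change in $\eta_2$ is at most $CHr\xi(A+b)$. It is also at most $H$. Therefore
\[
F\le CH(A+b)\{1\wedge r\xi(A+b)\}.
\]

If $A\ge4b$, then $z_2^2-z_1^2\ge(A-b)^2-b^2\ge A^2/2$ on the segment. Since $\eta_2\le e^h$, we get $H\le Ce^{-A^2/4}$. Using $A\ge1$,
\[
F\le CA^2e^{-A^2/4}(1\wedge r\xi)\le C(1\wedge r\xi)/A.
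\]
This implies the claim, because $1/A\le1\wedge\{(1+r)/A\}\le b$.

If $A<4b$, then $F\le Cb(1\wedge r\xi b)\le C(b\wedge r\xi^3)$. The last step uses $b\le2r\xi$ when $r\ge1$, and $b\le2\xi$ when $r\le1$. The claim follows, because now $1\wedge\{(1+r)/A\}\ge1/(4\xi)$.\qed

\section{Proof of Lemma~\ref{lem:quad}}

At each observation, apply Lemma~\ref{lem:point} with
\[
\xi=1\vee|\epsilon|\vee\frac{|X^T(\beta_1-\beta_1^*)|}{r}\vee\frac{|X^T(\beta_2-\beta_2^*)|}{r}\vee\frac{|X^Tv|}{r}.
\]
Since $\xi\ge1\ge\delta$, the bounds \eqref{e2} give $\Pn\xi^2\le\Pn\psi(\xi)\le C$. By assumption $\delta\le\tau(1\wedge r)$, so $b\le2\tau r\xi/\delta$. Also $1+r\le\tau\Delta$, so $1\wedge\{(1+r)/A\}\le w$. Lemma~\ref{lem:point} and the inequality $\xi^8w^2\le\tau^{1/2}\xi^{16}+\tau^{-1/2}w^4$ now give
\[
F^2\le Cr^2\min\{\tau^2\xi^2/\delta^2,\ \xi^8w^2\}\le Cr^2\{\tau^{1/2}\psi(\xi)+\tau^{-1/2}w^4\}.
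\]
Averaging and using \eqref{e2}, we obtain $\Pn F^2\le C\tau^{1/2}r^2$.

Put $q=(R_k-X^Tv)^2-R_k^2=(X^Tv)^2-2R_kX^Tv$. Since $|R_k|\le A+\xi$, we have $|q|\le2r\xi(A+b)$. Also $A+b\ge1+r$. The Cauchy--Schwarz inequality gives
\begin{align*}
\Pn|\eta_k(\theta)-\eta_k^*|&\le\Pn F/(1+r)\le C\tau^{1/4}(1\wedge r),\\
\Pn|\eta_k(\theta)-\eta_k^*|\,|q|&\le2r\,\Pn(\xi F)\le C\tau^{1/4}r^2.
\end{align*}
At the true weights, \eqref{e1} applied to $v/r$ gives
\[
|\Pn\eta_k^*-\omega_k^*|\le C\tau(1\wedge r),\qquad \big|\Pn\eta_k^*q-\omega_k^*\|v\|_\Sigma^2\big|\le C\delta(r^2+r)\le C\tau r^2.
\]
Adding the corresponding bounds proves \eqref{q1} and \eqref{q2}.\qed

\section{Proofs of Theorem~\ref{thm} and Corollary~\ref{cor}}

\begin{proof}[Proof of Theorem~\ref{thm}]
Define $\tau$ by $C_0\tau^{1/4}=c_0\kappa^2/8$. Since $m\le(L^2M_2+1)s$, we can take $D$ so large that (C2) and \eqref{range} imply
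\begin{equation}\label{choice}
\delta\le\tau,\qquad \frac{\delta}{\tau}\le\frac{2\sqrt s\,\mu}{\kappa C_1}\le\frac{\tau\Delta}{3}.
\end{equation}
We work on the event of Lemma~\ref{lem:event}. Put
\[
e_0=\max_k\|u_k\|_\Sigma\le\sqrt{M_2}\,(d_0\wedge C_b\Delta),\qquad r_t=\kappa^t(d_0+e_0)+2\sqrt s\,\mu/C_1.
\]
By \eqref{tuning}, $\sqrt s\lambda^{(t)}=\kappa^tC_1d_0+(1+\kappa+\cdots+\kappa^t)\sqrt s\,\mu$. The definition of $L$ then gives
\begin{equation}\label{match}
r_t/L\le\sqrt s\,\lambda^{(t)}\le C_1r_t.
\end{equation}
We prove by induction that $\widehat\theta^{(t)}\in\calB(r_t)$. By \eqref{hull}, this gives $|\widehat\omega_k^{(t)}-\omega_k^*|\le r_t$ and $\|\widehat\beta_k^{(t)}-\beta_k^*\|_2\le6r_t/\sqrt{M_1}$, which is the required bound after enlarging $D$.

\emph{Initial value.} Under (C4)(a) we have $\|u_k\|\le r_0$, since $L\ge17$. Under (C4)(b), either $u_k=0$ or $u_k/\|u_k\|_\Sigma\in V$. In both cases $u_k\in r_0\calK$, and so $\widehat\theta^{(0)}\in\calB(r_0)$.

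\emph{Update of the proportions.} Suppose $\widehat\theta^{(t)}\in\calB(r_t)$. Write $\rho=r_{t+1}$, $\lambda=\lambda^{(t+1)}$ and $r=\rho/\kappa$. Then $r\ge r_t$, so $\widehat\theta^{(t)}\in\calB(r)$. By \eqref{choice}, $r\ge\delta/\tau$. By \eqref{choice}, (C3) and $d_0\le1+C_b\Delta$,
\[
1+r\le2+(1+\sqrt{M_2})C_b\Delta+\tau\Delta/3\le\tau\Delta.
\]
Thus Lemma~\ref{lem:quad} applies, and \eqref{q1} gives $|\widehat\omega_1^{(t+1)}-\omega_1^*|\le(c_0/2)\wedge\rho$. This verifies both requirements on the proportion in $\calB(\rho)$.

\emph{Update of the coefficients.} By \eqref{hull}, it suffices to show that $\max_k\|\widehat\beta_k^{(t+1)}-\beta_k^*\|\le\rho$. Suppose not. Then the segment from $\beta^*$ to $\widehat\beta^{(t+1)}$ contains a point $\beta^*+v$ with $\max_k\|v_k\|=\rho$. By convexity, the objective in \eqref{mstep} is no larger at this point than at $\beta^*$. Let $S$ be the union of the supports of $\beta_1^*$ and $\beta_2^*$, so that $|S|\le2s$, and let $v_S$ be the restriction of $v$ to $S$. Then
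\[
\|\beta^*+v\|_{2,1}-\|\beta^*\|_{2,1}\ge\|v\|_{2,1}-2\|v_S\|_{2,1}\ge\|v\|_{2,1}-4\rho\sqrt{s/M_1}.
\]
Since $v_k\in r\calK$, we can apply \eqref{q2} to $v_1$ and $v_2$. Together with \eqref{match}, this gives
\[
c_0\sum_{k=1}^2\|v_k\|_\Sigma^2+\lambda\|v\|_{2,1}\le2C_0\tau^{1/4}r^2+\frac{4\rho\sqrt s\,\lambda}{\sqrt{M_1}}\le\frac{c_0\rho^2}{4}+\frac{4C_1\rho^2}{\sqrt{M_1}}\le\frac{c_0\rho^2}{2}.
\]
Hence $\|v_k\|_\Sigma<\rho$ and, by \eqref{match} again, $\|v_k\|_1\le\|v\|_{2,1}<\rho^2/\lambda\le L\sqrt s\,\rho$. So $\|v_k\|<\rho$ for both $k$. This contradiction completes the induction.

Finally, (C2) and $\Delta\ge1$ give $D\sqrt{\log(p)/n}\le\Delta/(D\sqrt s)$, which proves the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Here $\sqrt s\,\mu=C_\lambda\varepsilon_n$. As $\Delta\ge1$, condition \eqref{range} holds whenever $C_\lambda\log(n)\ge D$ and $C_\lambda\varepsilon_n\le1/D$. Both inequalities hold for large $n$ if $C_\lambda=1/(D\sup_n\varepsilon_n)$, or if $C_\lambda>0$ is arbitrary and $\varepsilon_n\to0$. Theorem~\ref{thm} then gives the stated bound. For $t\ge\log(nd_0)/\log(1/\kappa)$ we have $\kappa^td_0\le1/n\le\varepsilon_n$.
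\end{proof}

\end{document}
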